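# Optimal inequalities for real algebraic curves with a deep nest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orevkov estimated the number of jumps of a real curve of odd degree with a deep nest on a Hirzebruch surface $\Sigma_n$ in terms of its number of odd ovals. We refine his inequalities and remove their side conditions. We then prove a new family of inequalities, valid in every degree, using twist numbers of sub-braids. For fixed degree and $n\to\infty$, these determine the exact range of the two numbers on almost maximal curves. It is an explicit polygon, smaller than the earlier estimates allow. For plane curves of growing degree, we show that Orevkov's estimates are asymptotically exact.

## 1. Introduction and statement of the results

Let $n\ge1$ and $m\ge3$. A nonsingular real curve $A$ of bidegree $(m,0)$ on $\Sigma_n$ has an equation $y^m+a_1y^{m-1}+\dots+a_m=0$, where $a_j$ is a real binary form of degree $nj$. Evaluating these forms at $(\cos x,\sin x)$, we lift $\mathbb RA$ to a curve in $\mathbb R^2$ invariant under $(x,y)\mapsto(x+\pi,(-1)^ny)$. Its compact components are called *ovals*, and the others *branches*.

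We say that $A$ has a *deep nest* if there are exactly $m-2$ branches. We number them $C_1,\dots,C_{m-2}$ from the bottom. This class contains the curves satisfying conditions (1)–(4) of [9], but we also allow vertical tangents on the branches. For $n=1$ and $m=2k+1$ it contains the non-hyperbolic plane curves with a nest of depth $k-1$, blown up at a point inside the nest.

A vertical line meets at most one oval, so the ovals form a sequence, which we read from right to left. The *level* $\ell_i\in\{0,\dots,m-2\}$ of the $i$-th oval is the number of branches below it. Let $\lambda$ be the number of ovals of $\mathbb RA$. Then $\ell_{i+\lambda}=\ell_i$ for even $n$, and $\ell_{i+\lambda}=m-2-\ell_i$ for odd $n$. Put
$$e=n\binom m2-\lambda .$$
If $A$ is an $(M-r)$-curve, the genus formula gives $e=r+2m-4$ for even $n$, and $e=r+m-2+\lceil (m-2)/2\rceil$ for odd $n$. For $m=2k+1$ these numbers are $r+4k-2$ and $r+3k-1$.

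Fix a branch $\mathcal J=C_c$. Whenever $\mathcal J$ is used with $n$ odd, we assume $m=2k+1$ and $c=k$. An oval, or its level, is *even* or *odd* according to the number of branches separating it from $\mathcal J$. Let $\lambda_{\rm even}$ and $\lambda_{\rm odd}$ count such ovals of $\mathbb RA$.

A *jump* is a pair of consecutive ovals on opposite sides of $\mathcal J$. Let $J$ be the number of jumps per $\lambda$ ovals. Let $J_{\rm even}$ (resp. $J_{\rm odd}$) be the number of jumps left after all odd (resp. even) ovals are erased.

Write $[S]=1$ if a statement $S$ holds, and $[S]=0$ otherwise. For $m=2k+1$ put
$$\chi=\operatorname{Re}i^{\,n-1},\qquad \varepsilon=\chi\,[k\text{ even}],\qquad \varepsilon'=\chi\,\big(2[k\text{ odd}]-[k\text{ even}]\big).$$
Orevkov [9, Theorem 1.1] proved
$$|nk^2-e+\varepsilon-J|\le e-2k+2\lambda_{\rm odd},\qquad |nk^2-e+\varepsilon'-J|\le e-2k+2\lambda_{\rm even}\tag{1}$$
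under two assumptions: $\lambda>J>0$, and $k=1$ if $4\mid n$. He noted that his method does not cover the other cases with $4\mid n$.

**Remark.** In [9] the left-hand sides are printed with $r+3k-1$ in place of $e$ for both parities of $n$. For even $n$ the proof given there yields (1), with $e=r+4k-2$, and we take (1) as the statement of that theorem. The printed variant is weaker by $k-1$ as an upper bound for $J$ and stronger by $k-1$ as a lower bound. We make no claim about that lower bound.

**Theorem 1.1.** *For all $n,k\ge1$, every curve of bidegree $(2k+1,0)$ with a deep nest satisfies*
$$J_{\rm even}\le nk^2-2k+\varepsilon+2[\lambda_{\rm even}=J_{\rm even}],\qquad 2\lambda_{\rm even}-J_{\rm even}\le nk(3k+2)-2k-\varepsilon .$$
*The same holds for $J_{\rm odd}$ and $\lambda_{\rm odd}$, with $\varepsilon'$ in place of $\varepsilon$.*

**Corollary 1.2.** *If $\lambda>J$, then (1) holds for all $n$ and $k$. If $\lambda=J$, it holds with $2$ added to the right-hand sides.*

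The next theorem concerns all branches at once. Let $I$ be a non-empty set of branches. In the cyclic sequence of $2\lambda$ consecutive ovals, erase those lying between two branches of $I$. Let $J_I$ be the number of places where an oval below $I$ is followed by an oval above $I$. Thus $J_{\{\mathcal J\}}=J$.

**Theorem 1.3.** *For all $m\ge3$, $n\ge1$ and $1\le s\le m-2$, every curve with a deep nest satisfies*
$$\Big|\sum_{|I|=s}J_I-n\binom m{s+2}\Big|\le 2(e-1)\binom{m-1}{s+1}.$$

For $m=3$ this contains the bound $J\ge n-2-2r$ of (1). See [2] for the classification of trigonal $M$-curves.

For levels $a\le b$, define
$$w_{a,b}=\Big([a<c\le b],\ \tfrac12[\text{level }a\text{ is odd}]+\tfrac12[\text{level }b\text{ is odd}]\Big)\in\mathbb R^2,$$
and form the Minkowski sum
$$\mathcal P_{m,c}=\sum_{d=0}^{m-2}(m-1-d)\operatorname{conv}\{w_{a,a+d}: 0\le a\le m-2-d\}.$$

**Theorem 1.4.** *(a) For every curve with a deep nest, the point $(J,\lambda_{\rm odd})$ differs from a point of $n\mathcal P_{m,c}$ by at most $(3^{m-1}-1)e$ in each coordinate.*

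*(b) There is a constant $K=K(m)$ with the following property. For $n\ge K$, every point of $n\mathcal P_{m,c}$ is within distance $K$ of the point $(J,\lambda_{\rm odd})$ of an algebraic $(M-r)$-curve with a deep nest, with $r\le K$ and no vertical tangents on the branches.*

Consider inequalities $\alpha J+\alpha'\lambda_{\rm odd}\le\gamma n+C(r+1)$ with coefficients independent of $n$. The bounds in (1) are of this form. Theorem 1.4 gives the least possible $\gamma$ for all $\alpha,\alpha'$. In Section 2 we compute these optimal coefficients.

**Theorem 1.5.** *(a) Let $n$ be even, $k\ge2$, and $0\le h\le \frac12nk(k-1)-2(k-1)$ an integer. There is an algebraic curve of bidegree $(2k+1,0)$ with a deep nest such that, for a suitable $\mathcal J$,*
$$\lambda>J,\qquad \lambda_{\rm odd}=h,\qquad J=nk^2-2k+2h .$$
*Thus the upper bound for $J$ in the first inequality of (1) is attained.*

*(b) Consider sequences of plane algebraic curves of degree $2k+1\to\infty$ with a deep nest and $r=o(k^2)$. The set of all limit points of $(J,\lambda_{\rm odd})/k^2$ is*
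$$\mathcal H=\{(u,v):\ 0\le u\le2,\ |u-1|\le2\min(v,2-v)\}.$$

Theorems 1.3 and 1.4(a) carry information only when $n$ is large enough. By Theorem 1.5(b), for plane curves (1) cannot be improved at order $k^2$. We do not determine the best error term in Theorem 1.4, the limit set for $r=0$ exactly, or the best lower-order terms in Theorem 1.1 beyond Theorem 1.5(a).

The braid approach is due to Orevkov [8] and rests on Rudolph's work [10]. The quadratic form of Section 4 is a variant of the Meyer cocycle description of signatures; compare [5]. The function of Section 5 is a transfer of Malyutin's twist number [7]; transfers of quasimorphisms on braid groups also appear in [6]. The constructions are instances of Viro's patchworking [12].

## 2. Application to curves of odd degree

Take $m=2k+1$ and $\mathcal J=C_k$. For odd $n$ this is the only choice.

**Corollary 2.1.** *Let $k\ge2$. Each quantity below is bounded by $n$ times the indicated coefficient, up to an error of at most $3^me$. All the coefficients in the last two columns are optimal, and these six bounds define $\mathcal P_{m,k}$.*

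| bound | coefficient in (1) | $k$ even | $k$ odd |
|---|---|---|---|
| $J\ge$ | none | $\frac12k(k+1)$ | $\frac12k(k+1)$ |
| $J\le$ | none | $k(2k-1)$ | $k(2k-1)$ |
| $J+2\lambda_{\rm odd}\ge$ | $k^2$ | $\frac32k^2+k+2$ | $\frac32k^2-\frac12$ |
| $J+2\lambda_{\rm even}\ge$ | $k^2$ | $\frac32k^2+k$ | $\frac32k^2+2k+\frac72$ |
| $J-2\lambda_{\rm odd}\le$ | $k^2$ | $k^2-2$ | $k^2$ |
| $J-2\lambda_{\rm even}\le$ | $k^2$ | $k^2-4k+2$ | $k^2-4k$ |

*Proof.* There are $k$ levels on each side of $\mathcal J$. For even $d$, the points $w_{a,a+d}$ are:

- $(0,0)$ if $d\le k-1$;
- $(0,1)$ if $d\le k-2$;
- $(1,\frac12)$ if $d\ge2$.

For odd $d$, they are:

- $(0,\frac12)$ if $d\le k-1$;
- $(1,0)$ unless $d=2k-1$ and $k$ is even;
- $(1,1)$ if $d\ge3$, unless $d=2k-1$ and $k$ is odd.

So every edge of $\mathcal P_{m,k}$ is parallel to $(0,1)$ or $(2,\pm1)$. The extremum of a linear function on $\mathcal P_{m,k}$ is the sum of its extrema on these sets with weights $2k-d$. For example, the minimum of $u+2v$ is
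$$\sum_{d\text{ odd}}(2k-d)+2\sum_{d\text{ even},\,d\ge k}(2k-d)+2[k\text{ even}]=k^2+2\lfloor k/2\rfloor\big(\lfloor k/2\rfloor+1\big)+2[k\text{ even}].$$
The other entries are obtained in the same way. Now apply Theorem 1.4, using $\lambda_{\rm even}=n\binom m2-e-\lambda_{\rm odd}$. ∎

For instance, let $m=5$. Up to $O(r+1)$ we get $J+2\lambda_{\rm odd}\ge10n$ and $J-2\lambda_{\rm odd}\le2n$, where (1) has $4n$ in both places. For every $k\ge2$, the third and fifth rows give $\lambda_{\rm odd}\ge n(k^2-1)/8-3^me$. Hence, for large $n$, an $M$-curve with a deep nest has odd ovals.

## 3. The braid of a curve with a deep nest

Consider the configurations in $\mathbb C$ consisting of $m-2$ real points and a pair $z,\bar z$ with $\operatorname{Im}z>0$. They form a contractible set, which we use as the base point of the braid group $B_m$. Products are read from left to right. A *band* is a counterclockwise half twist along an arc, that is, a conjugate of $\sigma_1$.

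Let $\gamma_\ell$ be a conjugation-symmetric arc from $z$ to $\bar z$ that crosses $\mathbb R$ once, leaving $\ell$ of the real points on its left. Let $t_\ell$ be the band along $\gamma_\ell$. Let $\rho$ be the rotation of the plane by $\pi$. It is conjugate to the Garside element $\Delta$, its square is central, and $\rho^{-1}t_\ell\rho=t_{m-2-\ell}$.

**Lemma 3.1** (compare [8, §3]). *For any $\lambda$ consecutive ovals, $\rho^n=t_{\ell_1}\cdots t_{\ell_\lambda}\beta$, where $\beta$ is a product of $e$ bands.*

*Proof.* We may assume that $\lambda>0$ and, after a small perturbation, that the discriminant in $y$ has simple roots.

Consider a maximal $x$-interval over which all $m$ roots are real. Two adjacent roots are born at its left end, and two die at its right end. Since $m-2$ branches cross the strip, these pairs either coincide, which gives an oval, or share one root, which we call a *zigzag*.

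Let $g$ be the braid traced by the roots as $x$ runs over $[x_0,x_0+\pi]$, slightly above the real axis. At each birth and death the pair concerned makes a clockwise quarter turn. So an oval of level $\ell$ contributes $t_\ell^{-1}$ to $g$, and a zigzag contributes the inverse of a band.

The variable $Y=e^{inx}y$ satisfies a monic equation whose coefficients are polynomials in $X=e^{2ix}$. Its roots trace the braid $g\rho^n$ along the boundary of a disc in the $X$-plane. By [10], $g\rho^n$ is therefore a product of bands. Write $\rho^n=g^{-1}(g\rho^n)$ and move the zigzag bands to the right by conjugating them. The exponent sum gives the number of bands. ∎

We also regard braids as mapping classes of a large disc with a base point on its boundary.

**Lemma 3.2.** *There is an arc $\eta$ from the base point to a marked point whose images under $t_{m-2}$ and $\rho$ are isotopic.*

*Proof.* Place the real points symmetrically in $(-1,1)$. Take $z=i$, and let $\gamma_{m-2}$ be the right half of the unit circle. In both motions, the argument of the point starting at $-i$ grows by $\pi$, and the radial segment from this point to the boundary meets no other marked point. Let $\eta$ follow the boundary and then the radial segment to $-i$. ∎

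## 4. A quadratic form attached to a product of bands

In this section $m=2k+1$. Let $H$ be the first real homology of the double cover of the disc branched at the marked points. It is a symplectic space of dimension $2k$. The preimage of the arc of a band has a class $v\in H$, defined up to sign. We choose the sign of the intersection form so that the band acts by $y\mapsto y+\langle v,y\rangle v$. The braid $\rho^2$ acts by $-1$. Let $P$ be the action of $\rho^n$.

Let $W=a_1^{s_1}\cdots a_N^{s_N}$ be a word in bands, with exponents $s_j=\pm1$ and classes $v_j$. A *closed path* is a sequence $y_0,\dots,y_N\in H$ with
$$y_j-y_{j-1}=x_jv_j\quad(x_j\in\mathbb R),\qquad y_N=Py_0 .$$
On the vector space of closed paths define
$$q_W=\sum_j\big(s_jx_j^2+\langle y_{j-1},y_j\rangle\big).$$
Let $i_\pm(W)$ be its positive and negative indices of inertia. Let $d(W)$ be the dimension of $\operatorname{Im}(P-1)+\operatorname{span}(v_j)$. Setting some $x_j$ equal to zero shows that deleting letters does not increase $i_\pm$.

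**Lemma 4.1.** *The numbers $i_\pm(W)+d(W)-N/2$ depend only on the braid represented by $W$.*

*Proof.* The group $B_m$ is presented by all bands and all conjugation relations between them, since the Artin relations follow from these. So it suffices to consider Hurwitz moves and cancellations.

Two consecutive steps $xv,\ x'v'$ starting at $y$, with exponents $s,s'$, contribute
$$\langle y,xv+x'v'\rangle+sx^2+s'x'^2+\kappa xx',\qquad \kappa=\langle v,v'\rangle .$$
A Hurwitz move replaces them by the steps $x'(v'-s\kappa v)$ and $(x+s\kappa x')v$, with exponents $s',s$. The total displacement, the contribution and $d(W)$ are unchanged.

An inserted pair $a^sa^{-s}$ contributes $p\langle y,v\rangle+spp'$, where $p=x+x'$ and $p'=x-x'$. The variable $p'$ is free. If $p$ vanishes on all closed paths, then $d(W)$ grows by one and $q_W$ acquires a zero summand. Otherwise $d(W)$ is unchanged and $q_W$ acquires a hyperbolic plane. ∎

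**Lemma 4.2.** *Let $v_1,v_2$ be a basis of a symplectic plane with $\langle v_2,v_1\rangle=\kappa>0$. Define $R$ by $v_1\mapsto v_2\mapsto-v_1$, and put $v_{j+1}=Rv_j$. Consider paths with steps $x_1v_1,\dots,x_Lv_L$ and $y_L=\delta R^Ly_0$, where $\delta=\pm1$. They correspond bijectively to real sequences with $\xi_{j+L}=\delta\xi_j$, and*
$$\kappa x_j=\xi_{j-1}+\xi_{j+1},\qquad \sum_j\langle y_{j-1},y_j\rangle=-\sum_j x_j\xi_j .$$
*The operator $\xi\mapsto x$ is symmetric. Its eigenvalues are $2\kappa^{-1}\cos\varphi$, where $\varphi\in\mathbb R/2\pi\mathbb Z$ runs over the solutions of $e^{iL\varphi}=\delta$.*

*Proof.* Extend the path by $y_{j+L}=\delta R^Ly_j$, and put $\xi_j=\langle v_j,y_j\rangle=\langle v_j,y_{j-1}\rangle$. The point $y_j$ is determined by $\xi_j$ and $\xi_{j+1}$. The formulas follow from $v_{j-1}=-v_{j+1}$. ∎

**Proposition 4.3.** *If $W$ is a product of bands equal to $\rho^n$, then*
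$$2i_-(W)=nk^2-2k+\chi[k\text{ odd}]-2k[4\mid n],$$
$$2i_+(W)=nk(3k+2)-2k-\chi[k\text{ odd}]-2k[4\mid n].$$

*Proof.* The transpositions of the letters generate a transitive group. Otherwise the strands would split into two sets whose mutual linking is zero in every letter but positive in $\rho^n$. Homology mod 2 is the space of even subsets of the marked points, and the class of a band is the pair of its ends. So the $v_j$ span $H$, and $d(W)=2k$.

By Lemma 4.1 we may use any one such word. We take the standard expression $\Delta^n=XYX\cdots$ with $L=mn$ factors, where $X=\sigma_1\sigma_3\cdots\sigma_{2k-1}$ and $Y=\sigma_2\sigma_4\cdots\sigma_{2k}$.

The classes of the letters of $X$ span an isotropic subspace, in which we declare them orthonormal; the same goes for $Y$. The contribution of a factor to $q_W$ does not depend on the choice of an orthonormal basis in its subspace. The pairing between the two subspaces has singular values $\kappa_j=2\cos(\pi j/m)$, $1\le j\le k$, which are the positive eigenvalues of the path graph with $2k$ vertices. Hence $q_W$ splits into $k$ forms $\sum(x_i^2-x_i\xi_i)$ as in Lemma 4.2.

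To find $\delta$ on the $j$-th plane, follow a vector under the successive transvections. Along this path $x_i=\xi_i$, so $\xi_{i-1}+\xi_{i+1}=\kappa_j\xi_i$. This gives $\delta=(-1)^{jn}$.

The eigenvalues of the $j$-th form thus have the signs of
$$\cos\varphi\,\big(\cos\varphi-\cos(\pi j/m)\big),\qquad \varphi\in\frac{\pi j}m+\frac{2\pi}{mn}\mathbb Z .$$
The negative ones correspond to $\pi j/m<|\varphi|<\pi/2$, and there are $2\lceil n(m-2j)/4\rceil-2$ of them. The number of zero eigenvalues is $2+2[4\mid n]$. Summing over $j$ gives the result. ∎

From now on $v_a$ denotes the class of $t_a$.

**Lemma 4.4.** *The signs of the $v_a$ can be chosen so that*
$$\langle v_b,v_a\rangle=2[b-a\text{ odd}]\quad(b\ge a),\qquad \rho v_a=(-1)^av_{2k-1-a}.$$

*Proof.* The arcs $\gamma_a$ and $\gamma_{a+1}$ lie in a disc with three marked points. They lift to non-parallel curves in a holed torus which meet twice. So we can normalize the signs by $\langle v_{a+1},v_a\rangle=2$.

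Let $u_a$ be the class over the real segment between the $a$-th and $(a+1)$-st real points. Then $\langle u_a,v_b\rangle=\pm2[a=b]$, and $v_{a+1}=\pm v_{a-1}\pm2u_a$. Pairing with $v_a$ shows that the first sign is $+$. The first formula follows by induction on $b$.

We have $\rho v_a=\pm v_{2k-1-a}$, and the signs alternate because $\rho$ preserves the form. It remains to show that $\langle\rho v,v\rangle=2$ for $v=v_{2k-1}$.

By Lemma 3.2, $t_{2k-1}\rho^{-1}$ is supported in a disc containing $2k$ marked points. A lift of its boundary gives $y\ne0$ with $\rho y=y+xv$, where $x=\langle v,y\rangle$. Since $\rho^2=-1$, we get $y=-\frac x2(\rho+1)v$. Hence $x\neq0$ and $x=\frac x2\langle\rho v,v\rangle$. ∎

## 5. Twist numbers of sub-braids

We use the Nielsen–Thurston action of $B_p$, $p\ge3$, on $\mathbb R$ by increasing homeomorphisms, written on the right. It has the following properties [11, §2].

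- The full twist acts by $\xi\mapsto\xi+1$.
- Every band $a$ satisfies $\xi a\ge\xi$ for all $\xi$.
- Isotopy classes of arcs from the base point to marked points define points of $\mathbb R$, equivariantly.

The translation number $\omega$ of this action is the twist number, or fractional Dehn twist coefficient; see [7] and [4, §2]. It is conjugation invariant and homogeneous, and it satisfies
$$\omega(\Delta^2g)=\omega(g)+1,\qquad |\omega(gh)-\omega(g)-\omega(h)|\le1 .$$
It changes sign under reflection of the disc. It vanishes on braids that fix an arc, in particular on bands.

**Lemma 5.1.** *Let $w\in B_{s+2}$, $s\ge1$, be a positive word in $t_0,\dots,t_s$. Erase all letters except $t_0$ and $t_s$. If $t_0$ is then followed cyclically by $t_s$ exactly $L$ times, then $\omega(w)=L$.*

*Proof.* Let $\xi$ be the real arc from the boundary to the rightmost real point. It is fixed by $t_0,\dots,t_{s-1}$, so $\xi\rho$ is fixed by $t_1,\dots,t_s$. This settles the case $L=0$. Since $\rho^2$ is the unit translation, $\xi<\xi\rho<\xi+1$.

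If $L>0$, a cyclic permutation of $w$ is a product of $L$ words $uu'$, where $u$ contains no $t_s$ and $u'$ contains no $t_0$. For each of them $\xi uu'=\xi u'\le\xi\rho<\xi+1$. Hence $\omega(w)\le L$.

For the arc $\eta$ of Lemma 3.2 we have $\eta t_st_0=\eta\rho t_0=\eta t_s\rho=\eta+1$. A cyclic permutation of $w$ contains $(t_st_0)^L$ as a subsequence, and no letter moves a point backwards. Hence $\omega(w)\ge L$. ∎

Let $g\in B_m$ and $3\le p\le m$. The braid $g$ permutes the $p$-element subsets of the marked points. For each cycle $O$ of this permutation, follow the corresponding $p$ strands through $|O|$ copies of $g$. This gives a conjugacy class $g_O$ in $B_p$. Put
$$\Phi_p(g)=\sum_O\omega(g_O).$$
By the properties of $\omega$, the function $\Phi_p$ is conjugation invariant and homogeneous, and $\Phi_p(\Delta^2g)=\Phi_p(g)+\binom mp$.

**Lemma 5.2.** *If $\beta$ is a product of $e\ge1$ bands, then $|\Phi_p(\beta)|\le(e-1)\binom{m-1}{p-1}$.*

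The case $p=m$ is well known; see [3, §2].

*Proof.* We have $\Phi_p(\sigma_1)=0$. By conjugation invariance it suffices to show that $|\Phi_p(g\sigma_1)-\Phi_p(g)|\le\binom{m-1}{p-1}$. Put the marked points on a line. We pass from $g$ to $g\sigma_1$ by two kinds of operations.

Each of the $\binom{m-2}{p-2}$ subsets containing both $1$ and $2$ inserts a band into one of the braids $g_O$.

The subsets containing exactly one of $1,2$ form $\binom{m-2}{p-1}$ pairs. On them $\sigma_1$ induces the trivial braid and transposes the two members of each pair. Each transposition merges two cycles or splits one. So it replaces $\omega(h)+\omega(h')$ by $\omega(hh')$, or conversely.

Every operation changes the sum by at most $1$, and there are $\binom{m-1}{p-1}$ of them. ∎

The next lemma is the usual barcode, or rainflow, decomposition of a sequence. We identify a branch with its number.

**Lemma 5.3.** *There are numbers $N_{a,b}\ge0$, for levels $a\le b$, such that for every $I$ and every function $\psi$ on the levels*
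$$J_I=\sum_{a<\min I,\ b\ge\max I}N_{a,b},\qquad \sum_{i=1}^{2\lambda}\psi(\ell_i)=\sum_{a\le b}N_{a,b}\big(\psi(a)+\psi(b)\big).$$

*Proof.* We shorten the cyclic sequence $\ell_1,\dots,\ell_{2\lambda}$ until it is empty.

If a term $a$ lies weakly between its neighbours, delete it and add $\frac12$ to $N_{a,a}$. No $J_I$ changes.

Otherwise the sequence goes alternately up and down. Delete two adjacent terms $a<b$ with the least difference, and add $1$ to $N_{a,b}$. The other neighbour of $a$ is at least $b$, and the other neighbour of $b$ is at most $a$. So $J_I$ drops by one if $a<\min I$ and $b\ge\max I$, and it is unchanged otherwise. ∎

## 6. Construction of curves

Label $m$ nonzero real roots $y_1,\dots,y_m$ by increasing absolute value, and let $\mathbf s=(s_1,\dots,s_m)$ be their signs. For $1\le j\le m-1$, *move $j$* reverses $s_j$ and $s_{j+1}$. *Move $0$* reverses $s_1$. A move $j\ge1$ is a *gap* if $s_j=s_{j+1}$, and an *exchange* otherwise.

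**Lemma 6.1.** *Suppose that a sequence of moves transforms $\mathbf s$ into $(-1)^n\mathbf s$ and uses move $j$ at most $n(m-j)$ times, for each $j$. Then there is a nonsingular real curve of bidegree $(m,0)$ on $\Sigma_n$ whose roots undergo these moves as $x$ runs over $[0,\pi]$, in the following sense.*

- *At a gap, $y_j$ and $y_{j+1}$ merge, stay non-real over a short interval, and reappear with the opposite sign.*
- *At an exchange, two roots of opposite signs exchange their labels.*
- *At move $0$, the root $y_1$ passes through zero.*

*The only real vertical tangents are the two at each gap.*

*Proof.* Put $p_m=1$. Choose real forms $p_j$ of degree $n(m-j)$ with simple roots, no two having a common root. We require that their real roots occur in the order of the moves, a root of $p_j$ standing for move $j$, and that $-p_{j-1}/p_j$ have sign $s_j$ at $x=0$.

This is possible. Only move $j$ changes the product $s_{j+1}\cdots s_m$, so the number of such moves has the parity of $n(m-j)$. The remaining roots of $p_j$ can be taken non-real.

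Consider $\sum_j\tau^{j^2}p_jy^j=0$ for small $\tau>0$. Away from the roots of the forms, $y_j\sim-\tau^{1-2j}p_{j-1}/p_j$.

Near a root $x_0$ of $p_j$, $1\le j\le m-1$, substitute $x=x_0+\tau X$ and $y=\tau^{-2j}Y$. In the limit, $y_j$ and $y_{j+1}$ satisfy
$$p_{j-1}(x_0)+p_j'(x_0)XY+p_{j+1}(x_0)Y^2=0 .$$
The same computation applies to non-real roots $x_0$. It gives two simple roots of the discriminant near each $x_0$, and these are real exactly when $x_0$ is a gap.

In total we have found $2\sum_{j=1}^{m-1}n(m-j)=nm(m-1)$ roots, which is the degree of the discriminant. So the curve is nonsingular and has no other vertical tangents. ∎

A *state* $(j,\sigma,\mathbf u)$ is a sign vector with a marked pair $y_j,y_{j+1}$ of common sign $\sigma$. Here $\mathbf u=(u_1,\dots,u_{m-2})$ lists the signs of the other roots by increasing absolute value. If consecutive gaps involve the same two roots, these roots form an oval between the gaps. If they have one root in common, we get a zigzag. If only these two cases occur, the curve has a deep nest.

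**Lemma 6.2.** *Any two states can be joined by exchanges, gaps on the marked pair, and moves $0$ on unmarked roots.*

*Proof.* All these moves are reversible. A gap reverses $\sigma$. The exchanges $j+1$ and $j$ lead from $(j,-u_j,\mathbf u)$ to $(j+1,-u_j,\mathbf u)$. So we can reach $j=m-1$. There $\mathbf u$ can be changed arbitrarily by exchanges and moves $0$. ∎

## 7. Proofs of the theorems

**Proof of Theorem 1.1.** We treat the even ovals and the odd ovals in the same way. Fix one of the two classes. Let $\mu$ be its number of ovals and $L$ its number of jumps. Let $W_0$ be the subword of the factorization in Lemma 3.1 formed by the letters $t_\ell$ of these ovals. Then $i_\pm(W_0)$ are bounded above by the numbers in Proposition 4.3.

For odd $n$ put $\theta=(-1)^a$, where $a$ is any level of the class below $\mathcal J$. So $\theta=(-1)^{k-1}$ for the even class and $\theta=(-1)^k$ for the odd class. For even $n$ put $\theta=1$. In every case $\chi([k\text{ odd}]-\theta)$ equals $\varepsilon$ for the even class and $\varepsilon'$ for the odd class.

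For $L>0$ it therefore suffices to prove
$$2i_-(W_0)\ge L+\theta\chi-2[\mu=L]-2k[4\mid n],\qquad 2i_+(W_0)\ge2\mu-L-\theta\chi-2k[4\mid n].\tag{2}$$

*Step 1: reduction to a plane.* Let $U$ be spanned by the $v_a$ for all levels $a$ of the class. Let $U_0$ be spanned by the differences of such vectors on the same side of $\mathcal J$. The class has at most $k+1$ levels, so $\dim U_0\le k-1$.

The numbers $a$ on one side of $\mathcal J$ are all even, and those on the other side are all odd. By Lemma 4.4, $U_0$ is orthogonal to $U$. The quotient $\Pi=U/U_0$ has a basis $v_-,v_+$ with $\langle v_+,v_-\rangle=2$. Define $R$ on $\Pi$ by $v_-\mapsto v_+\mapsto-v_-$. The map $P$ preserves $U$ and $U_0$. On $\Pi$ it acts as $\theta R^n$.

If $4\nmid n$, then $P-1$ is invertible, and every closed path in $\Pi$ lifts to a closed path in $U$. If $4\mid n$, a closed path lifts exactly when the vector $\sum x_jv_{\ell_j}\in U_0$ vanishes. This imposes at most $k-1$ linear conditions. Lifting preserves the value of the form.

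*Step 2: the form on $\Pi$.* Start the sequence of ovals at a jump. Then $W_0$ consists of $L$ runs on alternating sides of $\mathcal J$, of lengths $\alpha_1,\dots,\alpha_L$. Let $x_j$ now denote the total step in the $j$-th run. The form on closed paths in $\Pi$ is the sum of a positive definite form of rank $\mu-L$ and
$$q'=\sum_j\big(x_j^2/\alpha_j-x_j\xi_j\big).$$
Here $x$ and $\xi$ are as in Lemma 4.2, with $\kappa=2$ and $\delta R^L=\theta R^n$.

Let $\nu_+$ and $\nu_-$ count the solutions of $e^{iL\varphi}=\delta$ with $\cos\varphi>0$ and $\cos\varphi<0$, respectively. On the span of the eigenvectors with $\cos\varphi<0$, the form $q'$ is positive definite. On the span of those with $\cos\varphi>0$ we have
$$q'\le\sum_j(x_j^2-x_j\xi_j)\le0 .$$
Equality at a nonzero vector forces $\xi$ to be constant and all $\alpha_j=1$. So the indices on $\Pi$ are at least $\nu_+-[\mu=L]$ (negative) and $\mu-L+\nu_-$ (positive).

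*Step 3: counting.* We have $L\equiv n\pmod 2$. For even $L$, the solutions are invariant under $\varphi\mapsto\varphi+\pi$, and they include $\pm\pi/2$ exactly when $4\mid n$. For odd $L$, we have $\nu_+-\nu_-=\delta(-1)^{(L-1)/2}=\theta\chi$. Thus
$$2\nu_\pm=L\pm\theta\chi-2[4\mid n],$$
and (2) follows.

Finally let $L=0$. Then $\mu=0$ or $n$ is even. The first inequality of the theorem is immediate, and so is the second if $\mu=0$. If $\mu>0$, the vectors of $W_0$ span an isotropic space of dimension at most $k$. On closed paths in this space the form is $\sum x_j^2$. Hence $i_+(W_0)\ge\mu-k[4\mid n]$, which is the second inequality in (2). ∎

**Proof of Corollary 1.2.** Erasing an oval reduces the number of jumps by $0$ or $2$. So $J_{\rm even}\le J\le J_{\rm even}+2\lambda_{\rm odd}$.

The second inequality of Theorem 1.1, with $\lambda=nk(2k+1)-e$, now gives the lower bound for $J$ in (1). The first gives the upper bound, with the extra term $2[\lambda_{\rm even}=J_{\rm even}]$.

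Suppose $\lambda>J$ and $\lambda_{\rm even}=J_{\rm even}$. Then $\lambda_{\rm odd}\ge1$, and
$$J\le\lambda-1=J_{\rm even}+\lambda_{\rm odd}-1\le J_{\rm even}+2\lambda_{\rm odd}-2 .$$
So the extra term is not needed. The second inequality in (1) is proved in the same way. ∎

**Proof of Theorem 1.3.** Put $p=s+2$. By Lemma 3.1, $\beta^2$ is conjugate to $w^{-1}\rho^{2n}$, where $w=t_{\ell_1}\cdots t_{\ell_{2\lambda}}$. Hence
$$2\Phi_p(\beta)=n\binom mp-\Phi_p(w).$$
The braid $w$ is pure, and its real strands do not move. There are three kinds of $p$-element subsets.

A subset containing neither $z$ nor $\bar z$ gives the trivial braid.

The subsets containing exactly one of $z,\bar z$ come in complex conjugate pairs. In each letter $t_\ell$, the two moving points traverse $\gamma_\ell$ in opposite directions. So the two sub-braids of a pair are mirror images, and their contributions cancel.

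A subset $I\cup\{z,\bar z\}$ gives the word obtained from $w$ by replacing each $t_\ell$ with $t_{\ell'}$, where $\ell'$ counts the branches of $I$ below the oval. By Lemma 5.1 its contribution is $J_I$.

Thus $\Phi_p(w)=\sum_{|I|=s}J_I$, and Lemma 5.2 completes the proof. ∎

**Proof of Theorem 1.4.** (a) With the numbers of Lemma 5.3, put
$$\delta_d=\sum_aN_{a,a+d}-n(m-1-d),\qquad D_s=\sum_d\binom ds\delta_d .$$
We have $\sum_d(m-1-d)\binom ds=\binom m{s+2}$. So Lemma 5.3 gives $D_0=-e$, and
$$D_s=\sum_{|I|=s}J_I-n\binom m{s+2}\qquad(s\ge1).$$
By Theorem 1.3, $|D_s|\le2e\binom{m-1}{s+1}$ for all $s\ge0$. Binomial inversion gives $\delta_d=\sum_s(-1)^{s-d}\binom sdD_s$. Therefore
$$\sum_d|\delta_d|\le\sum_s2^{s+1}e\binom{m-1}{s+1}=(3^{m-1}-1)e .$$
By Lemma 5.3, $(J,\lambda_{\rm odd})=\sum N_{a,b}w_{a,b}$. Since all $w_{a,b}$ lie in the unit square, (a) follows.

(b) Write the given point as $n\sum x_{a,b}w_{a,b}$, with $x_{a,b}\ge0$ and $\sum_ax_{a,a+d}=m-1-d$.

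For each pair $a\le b$ choose a state with $j=b-a+1$ and with exactly $a$ minus signs among $u_j,\dots,u_{m-2}$. In this state the marked pair has level $a$ if $\sigma=-$, and level $b$ if $\sigma=+$. So repeated gaps produce ovals of levels $a,b,a,b,\dots$.

Take any initial state $(j,\sigma,\mathbf u)$. By Lemma 6.2, some sequence of moves visits all the chosen states and ends at $(j,(-1)^n\sigma,(-1)^n\mathbf u)$. Its length is bounded by a constant $K_0=K_0(m)$.

At the state of $(a,b)$, insert the largest even number of gaps not exceeding $\max(0,nx_{a,b}-K_0)$. For each $d$, some $x_{a,a+d}$ is at least $1$. So for $n\ge K_0$ move $d+1$ is used at most $n(m-1-d)$ times, and Lemma 6.1 applies.

All gaps involve the marked pair. Hence the curve has a deep nest and no zigzags. Up to a bounded number of terms, its sequence of levels consists of alternating blocks $a,b,a,b,\dots$ of lengths $nx_{a,b}$. So $e$ is bounded, and $(J,\lambda_{\rm odd})$ is at bounded distance from the given point. ∎

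**Proof of Theorem 1.5.** (a) Let $u_{2i}=u_{2i+1}=(-1)^i$ for $1\le i<k$, and let $u_1$ be arbitrary. Let $\mathcal J$ be the branch of $y_1$.

Gap $j+1$ leads from the state $(j,u_j,\mathbf u)$ to $(j+1,-u_j,\mathbf u)$. Gap $j$ leads from $(j+1,u_j,\mathbf u)$ to $(j,-u_j,\mathbf u)$. Put $n_j=n(m-j)$, start at $(3,u_2,\mathbf u)$, and perform the gaps
$$2^{n_2}\,3^2\,4^{n_4-1}\,5^2\cdots(2k-2)^{n_{2k-2}-1}(2k-1)^2\,(2k)^{n_{2k}}\,(2k-1)^2(2k-2)\cdots5^2\,4\,3^2 .$$
Exponents denote repetition. For $k=2$ the word is $2^{n_2}3^24^{n_4}3^2$. The sign $\sigma$ changes at every gap, so the two rules above show that the word is admissible and returns to the initial state.

Equal consecutive letters give ovals, and distinct ones give zigzags. An oval in the state $(j,\sigma,\mathbf u)$ lies on the side $\sigma$ of $\mathcal J$. It is separated from $\mathcal J$ by the roots with $u_i=\sigma$ and $2\le i\le j-1$. For even $j$ their number is even. For odd $j$ it is also even, because each oval in our word then has $\sigma=-u_{j-1}$. So all ovals are even.

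A run of length $\alpha\ge2$ contains $\alpha-2$ jumps. There is no jump between adjacent runs of length at least two, and there is one jump across each isolated letter. Hence
$$J=\sum_{j\text{ even}}(n_j-2)=nk^2-2k,\qquad \lambda>J .$$
Lengthening a run of an odd letter by two adds one odd oval, one even oval and two jumps. The bound of Lemma 6.1 allows this
$$\sum_{j=3,5,\dots,2k-1}\big(\tfrac12n_j-2\big)=\tfrac12nk(k-1)-2(k-1)$$
times.

(b) By Corollary 1.2 and $0\le J\le\lambda$, all limit points lie in $\mathcal H$.

Conversely, consider $\mathcal P_{D,2}$ for large $D$. For $2\le d\le D-5$, the points $w_{a,a+d}$ include $(0,0),(0,1),(1,\frac12)$ if $d$ is even, and $(0,\frac12),(1,0),(1,1)$ if $d$ is odd. The sum of these two triangles is $\mathcal H$. Hence $4D^{-2}\mathcal P_{D,2}\to\mathcal H$ as $D\to\infty$.

Fix $D$ and $w\in\mathcal P_{D,2}$, and let $s$ be a large even number. Theorem 1.4(b) gives a curve
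$$F(t,v)=v^D+\sum_j a_j(t)v^{D-j}=0,\qquad\deg a_j\le sj,$$
on $\Sigma_s$, with $(J,\lambda_{\rm odd})=sw+O_D(1)$ and $\lambda=s\binom D2+O_D(1)$. The initial state in its construction is arbitrary. So we may assume that the fiber $t=\infty$ cuts an oval of level $1$ in two points.

Let $(x,y)$ now be affine coordinates in the plane, and use the pencil of vertical lines. Put
$$G=y(y+1)\prod_{j=1}^{s/2-1}\big(y^2-4j^2(1+x^2)\big)+\tau T(x),$$
where $T$ has degree $s$ and $s$ distinct real roots. Choose $\tau$ small, with the sign for which the node at infinity is smoothed without tangents from the pencil. Then every real line of the pencil meets $G=0$ in $s$ distinct real points.

The line $y=0$ meets $G=0$ transversally in $s$ points. They all lie on one graph $\Gamma$ over the $x$-axis, and there are $s/2$ graphs below $\Gamma$. Choose the sign of $G$ so that $\partial G/\partial y>0$ on $\Gamma$. For small $\delta>0$, the real points of $G=0$ with $|y|\le\delta$ form $s$ arcs of $\Gamma$, along which $y$ alternately increases and decreases. Rescale $t$ so that all real vertical tangents of $F=0$ lie in $|t|<\delta$.

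For small $\mu>0$ consider the curve
$$\mu^DF(y,G/\mu)=0$$
of degree $sD$. Its real points are close to $G=0$. In the coordinates $(x,v)$ with $v=G/\mu$, it is a small perturbation of the pull-back of $F=0$ under the function $y$ on the curve $G=0$.

So the $D$ roots near $\Gamma$ run through the picture of $F=0$ exactly $s$ times, alternately forwards and backwards. Everywhere else all roots are real and distinct. Perturb this curve slightly to make it nonsingular over $\mathbb C$.

Add five generic lines that pass above the curve over an interval containing the $s$ arcs. By Brusotti's theorem [1], the nodes of a real nodal plane curve can be smoothed independently. Smooth all of them without creating vertical tangents at the real ones. The result has degree $2k+1=sD+5$.

The last pair of roots to be born and the first pair to die both have $sD/2+1=k-1$ roots below them. The order of the roots is reversed at the line at infinity, so these two pairs share one root and form a zigzag. Thus the curve has a deep nest, and $\mathcal J=C_k$ is the second branch of the bundle near $\Gamma$. Consequently
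$$(J,\lambda_{\rm odd})=s^2w+O_D(s),\qquad \lambda=s^2\binom D2+O_D(s).$$
As $s\to\infty$, we get $(J,\lambda_{\rm odd})/k^2\to4w/D^2$ and $r/k^2\to2/D$. A diagonal argument with $D\to\infty$ completes the proof. ∎
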